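# A short proof of the sharp Balian–Low theorem for shift-invariant spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardin, Northington and Powell proved that if a finitely generated shift-invariant space has nontrivial extra lattice invariance, then one of its frame generators satisfies $\int|x|\,|f(x)|^2dx=\infty$. We give a short, self-contained proof for all dimensions and any number of generators. It uses Bessel's inequality, Plancherel's theorem and dominated convergence, and no Sobolev space theory. It does not need an upper frame bound, and it also gives a sharp endpoint refinement.

## 1. Introduction

Write $T_yf(x)=f(x-y)$ and $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$. All lattices have full rank. For a lattice $L\subset\mathbb R^d$ and a finite family $F=(f_1,\dots,f_K)$ in $L^2(\mathbb R^d)$, let $V^L(F)$ be the closed linear span of the translates $T_\lambda f_k$ with $\lambda\in L$. Let $\rho(F,L)$ be the least size of a family $G$ with $V^L(G)=V^L(F)$.

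**Theorem 1.** *Let $\Lambda\subset\Gamma$ be lattices in $\mathbb R^d$, and let $f_1,\dots,f_K\in L^2(\mathbb R^d)$, not all zero. Suppose that $V=V^\Lambda(F)$ is invariant under translations by $\Gamma$, and that for some $A>0$*

$$A\|g\|^2\le\sum_{k=1}^K\sum_{\lambda\in\Lambda}|\langle g,T_\lambda f_k\rangle|^2\qquad\text{for all }g\in V.\tag{1}$$

*If $[\Gamma:\Lambda]$ does not divide $\rho(F,\Lambda)$, then $\int_{\mathbb R^d}|x|\,|f_k(x)|^2dx=\infty$ for some $k$.*

Condition (1) is the lower frame inequality. Under the additional assumption of an upper frame inequality, Theorem 1 is the main theorem of Hardin, Northington and Powell [HNP, Theorem 1.3].

### Previous work

Aldroubi, Sun and Wang [ASW] treated one Riesz generator on the line, with the weight $|x|^{1+\varepsilon}$. Tessera and Wang [TW] treated finitely many frame generators in $\mathbb R^d$, with the weight $|x|^{d+\varepsilon}$. They obtained the weight $|x|$ for spaces invariant under all translations. The sharp exponent $1$ in general is due to [HNP]. Nitzan, Northington and Powell [N] later extended the Riesz basis case to exact systems and exact $(C_q)$-systems, using Fourier multipliers and Sobolev theory.

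The simplest proof of the full theorem known to me is that of [HNP]. It has four analytic ingredients:

- two equivalent forms of the fractional Sobolev norm on a torus (Lemma 3.2 there);
- a Sobolev estimate for bracket products, which uses the upper frame bound (Lemma 4.1);
- Sobolev regularity of the eigenvalues of the Gramian, by the min–max principle (Lemma 4.3);
- the absence of nontrivial indicator functions in $H^{1/2}$, proved by a mean oscillation argument for $d=1$ and by slicing for $d>1$ (Lemma 4.4).

It also imports from [TW] a rank formula for extra invariance and a theorem that transfers the frame property from $\Lambda$ to $\Gamma$.

### What is new

The proof below uses none of these six results. Bessel's inequality bounds the increments of the dimension function directly by the *squared* increments of the $\hat f_k$. Dominated convergence then shows that all its nonconstant Fourier coefficients vanish. This is done for the lattice $\Gamma$ only, and divisibility follows by regrouping an orthonormal basis.

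Section 2 proves the standard facts about fibres that we need, so that no result on shift-invariant spaces is assumed. Section 3 proves Theorem 1. Section 4, which is not needed for Theorem 1, derives an endpoint refinement and the second main theorem of [HNP].

### Sources of ideas

Section 2 is classical [BDR, RS, Bo]. The plan of deducing divisibility from constancy of the dimension is that of [TW] and [HNP]. Testing with a vector that lies in one fibre and is orthogonal to another appears, for continuous matrices, in [TW, Lemma 3.4]. The regrouping of a basis is used in [TW] to show that the divisibility hypothesis is necessary. The underlying principle, that an integer-valued $H^{1/2}$ function is constant, is well known; see [KW, Br].

## 2. Standard facts about fibres

Fix a lattice $L$ with dual lattice $L^*$. Let $Q$ be a fundamental parallelepiped of $L^*$, and let $d\mu=d\xi/|Q|$ on $Q$. For $f\in L^2(\mathbb R^d)$ and almost every $\xi\in\mathbb R^d$, put

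$$Zf(\xi)=|Q|^{1/2}\big(\hat f(\xi+\ell)\big)_{\ell\in L^*}\in\ell^2(L^*).$$

By Plancherel's theorem, $Z$ is unitary from $L^2(\mathbb R^d)$ onto $L^2(Q,\mu;\ell^2(L^*))$. For $\lambda\in L$ we have $ZT_\lambda f(\xi)=e^{-2\pi i\lambda\cdot\xi}Zf(\xi)$, so

$$\langle g,T_\lambda f\rangle=\int_Q\langle Zg(\xi),Zf(\xi)\rangle\,e^{2\pi i\lambda\cdot\xi}\,d\mu(\xi).\tag{2}$$

Thus the numbers $\langle g,T_\lambda f\rangle$ are the Fourier coefficients of the integrable function $\langle Zg,Zf\rangle$.

Define the *fibre* and the *dimension function* of $F$ by

$$J(\xi)=\operatorname{span}\{Zf_1(\xi),\dots,Zf_K(\xi)\},\qquad D(\xi)=\dim J(\xi).$$

Translating $\xi$ by an element of $L^*$ only permutes coordinates, so $D$ is $L^*$-periodic.

Apply the Gram–Schmidt process to $Zf_1(\xi),\dots,Zf_K(\xi)$, skipping each vector that lies in the span of the earlier ones. This gives an orthonormal basis $e_1(\xi),\dots,e_{D(\xi)}(\xi)$ of $J(\xi)$ that depends measurably on $\xi$. In particular, $D(\xi)$ and the orthogonal projection $P(\xi)$ onto $J(\xi)$ are measurable.

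**Lemma 2.** *Let $V=V^L(F)$.*

**(a)** *A function $g\in L^2(\mathbb R^d)$ belongs to $V$ if and only if $Zg(\xi)\in J(\xi)$ a.e.*

**(b)** *If $D=r$ a.e., then the $L$-translates of some $r$ functions form an orthonormal basis of $V$.*

**(c)** *If the $L$-translates of $g_1,\dots,g_m$ form an orthonormal basis of $V$, then $\rho(F,L)=m$.*

**(d)** *If (1) holds with $L$ in place of $\Lambda$, then for a.e. $\xi\in\mathbb R^d$,*

$$A\|v\|^2\le\sum_k|\langle v,Zf_k(\xi)\rangle|^2\qquad\text{for all }v\in J(\xi).\tag{3}$$

*Proof.* (a) By (2), $g\perp V$ if and only if $Zg(\xi)\perp J(\xi)$ a.e. So the orthogonal projection $g\mapsto Z^{-1}(PZg)$ has kernel $V^\perp$, and hence range $V$.

(b) Define $g_1,\dots,g_r$ by $Zg_j=e_j$ on $Q$. Their translates are orthonormal by (2). This family has the same fibres as $F$, so it generates $V$ by (a).

(c) Clearly $\rho(F,L)\le m$. By (2), the vectors $Zg_1(\xi),\dots,Zg_m(\xi)$ are orthonormal a.e. If $V=V^L(G)$, then by (a) they lie a.e. in the fibre of $G$. So $G$ has at least $m$ members.

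(d) Fix $a\in(\mathbb Q+i\mathbb Q)^K$ and put $v(\xi)=\sum_k a_kZf_k(\xi)$. Let $E\subset Q$ be the set where the inequality in (3) fails for $v(\xi)$. Define $g$ by $Zg=\mathbf 1_Ev$ on $Q$; then $g\in V$ by (a). If $\mu(E)>0$, then (2) and Parseval's identity give

$$\sum_k\sum_{\lambda\in L}|\langle g,T_\lambda f_k\rangle|^2=\int_E\sum_k|\langle v,Zf_k\rangle|^2d\mu<A\int_E\|v\|^2d\mu=A\|g\|^2,$$

a contradiction. So $E$ is null. Outside the union of these countably many null sets, the inequality holds on a dense subset of $J(\xi)$, and hence on all of $J(\xi)$. It extends from $Q$ to $\mathbb R^d$ because permuting coordinates does not affect it. ∎

## 3. Proof of Theorem 1

Put $w=\sum_k|f_k|^2$ and assume that $\int|x|\,w(x)\,dx<\infty$. We show that $[\Gamma:\Lambda]$ divides $\rho(F,\Lambda)$.

Since $V$ is $\Gamma$-invariant, $V=V^\Gamma(F)$. Inequality (1) remains true when its sum is enlarged from $\Lambda$ to $\Gamma$. We therefore use the notation of Section 2 with $L=\Gamma$, and (3) holds a.e.

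**Step 1: the increments of $D$.** Let $\xi,\eta$ be two points at which (3) holds, labelled so that $m=D(\xi)-D(\eta)\ge0$. The space $J(\xi)\cap J(\eta)^\perp$ has dimension at least $m$, so it contains orthonormal vectors $v_1,\dots,v_m$. They are orthogonal to every $Zf_k(\eta)$. Hence (3) and Bessel's inequality give

$$A|D(\xi)-D(\eta)|\le\sum_k\sum_{j=1}^m\big|\langle v_j,Zf_k(\xi)-Zf_k(\eta)\rangle\big|^2\le\sum_k\|Zf_k(\xi)-Zf_k(\eta)\|^2.$$

The two outer expressions are symmetric in $\xi$ and $\eta$. Fix $h\in\mathbb R^d$, put $\eta=\xi+h$, and integrate over $Q$. By Plancherel's theorem,

$$A\int_Q|D(\xi+h)-D(\xi)|\,d\mu\le\sum_k\|\hat f_k(\cdot+h)-\hat f_k\|_2^2=4\int_{\mathbb R^d}\sin^2(\pi h\cdot x)\,w(x)\,dx.$$

**Step 2: $D$ is constant.** For $\gamma\in\Gamma$, let $c_\gamma=\int_QD(\xi)e^{-2\pi i\gamma\cdot\xi}d\mu$. The corresponding Fourier coefficient of $D(\cdot+h)-D$ is $(e^{2\pi ih\cdot\gamma}-1)c_\gamma$. A Fourier coefficient is bounded by the $L^1$ norm, so Step 1 gives

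$$A\,|c_\gamma|\,|\sin(\pi h\cdot\gamma)|\le2\int_{\mathbb R^d}\sin^2(\pi h\cdot x)\,w(x)\,dx.\tag{4}$$

Take $\gamma\ne0$ and $h=t\gamma$, divide by $t$, and let $t\downarrow0$. The left side tends to $\pi A|\gamma|^2|c_\gamma|$. The right side tends to $0$ by dominated convergence, because $t^{-1}\sin^2(\pi t\gamma\cdot x)$ tends to $0$ pointwise and is at most $\pi|\gamma||x|$. Thus $c_\gamma=0$ for all $\gamma\neq0$, and $D$ is a.e. equal to an integer $r$.

**Step 3: counting.** By Lemma 2(b), $V$ has an orthonormal basis $\{T_\gamma g_j:\gamma\in\Gamma,\ 1\le j\le r\}$. Let $\gamma_1,\dots,\gamma_n$ represent the cosets of $\Lambda$ in $\Gamma$, where $n=[\Gamma:\Lambda]$. The same basis consists of the $\Lambda$-translates of the $nr$ functions $T_{\gamma_i}g_j$. Lemma 2(c), with $L=\Lambda$, gives $\rho(F,\Lambda)=nr$. ∎

## 4. Two by-products

### An endpoint refinement

The exponent $1$ in Theorem 1 cannot be lowered [HNP]. Inequality (4) nevertheless gives a stronger conclusion.

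**Corollary 3.** *Under the hypotheses of Theorem 1, including $[\Gamma:\Lambda]\nmid\rho(F,\Lambda)$, the function $w=\sum_k|f_k|^2$ satisfies*

$$\limsup_{R\to\infty}\,R\int_{|x|>R}w(x)\,dx>0\qquad\text{and}\qquad\int_{\mathbb R^d}\frac{|x|}{\log(2+|x|)}\,w(x)\,dx=\infty.$$

*In particular, the generators cannot all be $o(|x|^{-(d+1)/2})$ at infinity.*

*Proof.* Neither (4) nor Step 3 used the moment assumption. By Step 3, $D$ is not a.e. constant, so $c_\gamma\ne0$ for some $\gamma\ne0$. Taking $h=\gamma/(\pi R|\gamma|)$ in (4), we find $c>0$ and $R_0\ge3$ such that

$$\int_{\mathbb R^d}\min\Big(1,\frac{|x|^2}{R^2}\Big)w(x)\,dx\ge\frac cR\qquad(R\ge R_0).\tag{5}$$

Put $\tau(s)=\int_{|x|>s}w$. By Tonelli's theorem, the left side of (5) equals $2R^{-2}\int_0^Rs\,\tau(s)\,ds$. So the mean of $s\tau(s)$ over $[0,R]$ is at least $c/2$, and $s\tau(s)$ cannot tend to $0$. This proves the first claim. The assertion about pointwise decay follows, since $w=o(|x|^{-d-1})$ would give $\tau(s)=o(1/s)$.

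For the second claim, integrate (5) against $dR/\log R$ over $[R_0,\infty)$. The right side diverges. On the left, use Tonelli's theorem and the bound

$$\int_{R_0}^\infty\min\Big(1,\frac{|x|^2}{R^2}\Big)\frac{dR}{\log R}\le C\Big(1+\frac{|x|}{\log(2+|x|)}\Big),$$

obtained by splitting the integral at $R=\max(R_0,|x|)$. Since $w\in L^1$, the claim follows. ∎

These conclusions are sharp in every dimension and for all lattices $\Lambda\subsetneq\Gamma$. Let $\hat f$ be the indicator function of a ball $B$ contained in a fundamental parallelepiped of $\Lambda^*$. By Parseval's identity, the $\Lambda$-translates of $f$ form a tight frame for the space of $L^2$ functions with spectrum in $B$. This space is invariant under all translations, and $\rho=1$. The classical bound $|f(x)|\le C(1+|x|)^{-(d+1)/2}$ gives

$$\int_{|x|>R}|f|^2=O(1/R),\qquad\int_{\mathbb R^d}\frac{|x|\,|f(x)|^2}{\log^{1+\varepsilon}(2+|x|)}\,dx<\infty\quad(\varepsilon>0).$$

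### Frames that are not Riesz bases

The second main theorem of [HNP] also follows. We state it in contrapositive form.

**Corollary 4** ([HNP, Theorem 1.5]). *Suppose that the $\Lambda$-translates of $F$ form a frame for $V^\Lambda(F)\neq\{0\}$, that $K=\rho(F,\Lambda)$, and that $\int|x|\,|f_k(x)|^2dx<\infty$ for all $k$. Then these translates form a Riesz basis of $V^\Lambda(F)$.*

*Proof.* The argument of Section 3 with $\Gamma=\Lambda$ gives $D=\rho(F,\Lambda)=K$ a.e. So for a.e. $\xi$, the map

$$S(\xi):\mathbb C^K\to J(\xi),\qquad S(\xi)a=\sum_ka_kZf_k(\xi),$$

acts between spaces of equal dimension. By (3), its adjoint is bounded below by $\sqrt A$. Hence so is $S(\xi)$.

Given finitely supported coefficients $a_{k,\lambda}$, put $p_k(\xi)=\sum_\lambda a_{k,\lambda}e^{-2\pi i\lambda\cdot\xi}$ and $p=(p_1,\dots,p_K)$. Then

$$\Big\|\sum_{k,\lambda}a_{k,\lambda}T_\lambda f_k\Big\|^2=\int_Q\|S(\xi)p(\xi)\|^2d\mu\ge A\sum_{k,\lambda}|a_{k,\lambda}|^2.$$

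A frame that satisfies this lower bound is a Riesz basis. ∎

## References

Statement numbers for [HNP] and [TW] refer to the arXiv versions.

[ASW] A. Aldroubi, Q. Sun and H. Wang, *Uncertainty principles and Balian–Low type theorems in principal shift-invariant spaces*, Appl. Comput. Harmon. Anal. 30 (2011), 337–347.

[BDR] C. de Boor, R. DeVore and A. Ron, *The structure of finitely generated shift-invariant spaces in $L_2(\mathbb R^d)$*, J. Funct. Anal. 119 (1994), 37–78.

[Bo] M. Bownik, *The structure of shift-invariant subspaces of $L^2(\mathbb R^n)$*, J. Funct. Anal. 177 (2000), 282–309.

[Br] H. Brezis, *How to recognize constant functions. Connections with Sobolev spaces*, Russian Math. Surveys 57 (2002), 693–708.

[HNP] D. P. Hardin, M. C. Northington V and A. M. Powell, *A sharp Balian–Low uncertainty principle for shift-invariant spaces*, Appl. Comput. Harmon. Anal. 44 (2018), 294–311; arXiv:1510.04855.

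[KW] M. N. Kolountzakis and T. Wolff, *On the Steinhaus tiling problem*, Mathematika 46 (1999), 253–280.

[N] M. Northington V, *Uncertainty principles for Fourier multipliers* (results joint with S. Nitzan and A. Powell), arXiv:1907.08812.

[RS] A. Ron and Z. Shen, *Frames and stable bases for shift-invariant subspaces of $L_2(\mathbb R^d)$*, Canad. J. Math. 47 (1995), 1051–1094.

[TW] R. Tessera and H. Wang, *Uncertainty principles in finitely generated shift-invariant spaces with additional invariance*, J. Math. Anal. Appl. 410 (2014), 134–143; arXiv:1111.3990.
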